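# Quadratic attractors that are hard at every scale, and attractors of prescribed complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rojas and Yampolsky constructed real quadratic maps whose attractors take arbitrarily long to draw at infinitely many resolutions. We obtain arbitrary lower bounds at all sufficiently fine resolutions, with a polynomial-time computable parameter whenever the bound is computable. We also prove matching upper bounds: every decidable unary language is polynomial-time equivalent to drawing the Feigenbaum-like attractor of some polynomial-time computable parameter.

## 1. Introduction

Let $P_c(x)=x^2+c$. Suppose $P_c$ is infinitely renormalizable, that is, it has nested cycles of intervals containing $0$ with periods tending to infinity. Then $\omega(x)=\omega(0)$ for almost every $x\in[c,P_c(c)]$ ([G]; see [RY1, §2]). The Cantor set $\mathcal A_c=\omega(0)$ is the *Feigenbaum-like attractor*. This is the only dynamical theorem we use without proof.

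We use the model of computation of [RY1].

- A *picture of $\mathcal A_c$ at resolution $n$* is a 0–1 function on the pixels $x\in2^{-n}\mathbb Z\cap[-2,2]$. It must equal $1$ if $\operatorname{dist}(x,\mathcal A_c)\le2^{-n}$, and $0$ if $\operatorname{dist}(x,\mathcal A_c)\ge2^{1-n}$.
- An *oracle* for $c$ answers a query $j$ with a point of $2^{-j}\mathbb Z$ at distance less than $2^{1-j}$ from $c$. The query costs $j$ steps.
- A Turing machine $\mathfrak M$ *draws* $\mathcal A_c$ if $x\mapsto\mathfrak M(n,x)$ is a picture at resolution $n$, for every $n$ and every oracle for $c$. Its maximal running time over pixels and oracles is $\operatorname{time}_{\mathfrak M}(n)$.

### Previous results

Rojas and Yampolsky [RY1] proved that the attractor of a real quadratic map is always computable from $c$, and in polynomial time for almost every $c$. They also proved that for every $f:\mathbb N\to\mathbb N$ there is a $c$ such that every machine drawing $\mathcal A_c$ has $\operatorname{time}_{\mathfrak M}(n)\ge f(n)$ *for infinitely many $n$*. To my knowledge this is the best known lower bound for these attractors. It does not control the gaps between hard resolutions or the cost of computing $c$, and it has no matching upper bound.

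Analogous lower bounds for Julia sets appear in [BBY, DY2, RY2]. The recent paper [RY3] encodes recursively enumerable sets in kneading sequences of computable parameters. It concerns the critical itinerary, not the cost of drawing the attractor.

### New results

**Theorem 1 (hardness at every scale).** For every $f:\mathbb N\to\mathbb N$ there is an infinitely renormalizable $c\in(-1.75,-1.74)$ such that every machine drawing $\mathcal A_c$ satisfies
$$\operatorname{time}_{\mathfrak M}(n)>f(n)\quad\text{for all but finitely many }n.$$
If $f$ is computable, $c$ can be chosen computable in polynomial time.

**Theorem 2 (realization).** There is an absolute constant $\kappa\in\mathbb N$ with the following property. For every computable sequence of bits $b_1,b_2,\dots$ there is an infinitely renormalizable $c\in(-1.75,-1.74)$ for which each of the following tasks takes time $n^{O(1)}$, with no oracle for $c$:

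1. computing $c$ to within $2^{-n}$;
2. computing $\operatorname{dist}(x,\mathcal A_c)$ to within $2^{-n-2}$, given a pixel $x$ and $b_1,\dots,b_n$;
3. computing $b_1,\dots,b_{\lfloor n/\kappa\rfloor}$, given query access to any picture of $\mathcal A_c$ at the single resolution $n$.

The exponents are absolute. In particular, drawing $\mathcal A_c$ is polynomial-time equivalent to deciding $\{1^k:b_k=1\}$.

**Theorem 3 (time hierarchy).** There is an absolute constant $C$ with the following property. For every nondecreasing time-constructible $S$ there is a polynomial-time computable, infinitely renormalizable $c$ such that some machine draws $\mathcal A_c$ in time $O((nS(n))^C)$, while every machine drawing it satisfies
$$\operatorname{time}_{\mathfrak M}(n)\ge S(\lfloor n/\kappa\rfloor)^{1/C}/n\quad\text{for all large }n.$$

For example, there are quadratic attractors of complexity exactly $n^{\Theta(\log n)}$, and of complexity exactly $2^{\Theta(n^\beta)}$ for each rational $\beta>0$.

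### Method and credits

At the $k$-th renormalization, the critical orbit passes slowly by an almost parabolic 3-cycle, making $m_k$ turns. It then stays near a repelling fixed point for a bounded time that depends on $b_k$, and returns. The bit $b_k$ is visible in the attractor at scale $2^{-O(k)}$, however large $m_k$ is. It affects $c$ only at scale $O(m_k^{-2})$. The main work is to compute the attractor in polynomial time, uniformly in the delays $m_k$.

Similar combinatorics appear in [H, RY1]. The rescaling in §2 follows the idea of [EE, Mc]. Lemma 4 is a version of Yoccoz's lemma (see [FM]), and (7) is a quantitative form of Douady–Lavaurs convergence [D]. Fast long iteration at an exactly parabolic point is due to Braverman [B], and renormalization is used to speed up computation in [DY1]. Slowing a construction to make its parameter easy to compute appears in [BY]. The diagonalization is Rabin's [R]. All the versions needed here are proved below.

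## 2. One renormalization step

Write $\mathbb D_R=\{|z|<R\}$, $I=[-1.8,1.8]$, $Q(t,z)=z^2+t$, $t^\circ=-7/4$ and $P=P_{t^\circ}$.

### 2.1 Set-up

We have
$$P^3(z)-z=\left(z^2-z-\tfrac74\right)\left(z^3+\tfrac12z^2-\tfrac94z-\tfrac18\right)^2 .$$
The cubic has a simple root $w\in(-0.06,-0.05)$, and its other roots lie outside $[-1,1]$. Hence $P^3(w)=w$, $(P^3)'(w)=1$ and $(P^3)''(w)<0$. Also
$$\partial_tP_t^3(w)|_{t=t^\circ}=1+2P^2(w)(1+2P(w))<0 .$$

Let $z^\circ=-(7/4-\sqrt7/2)^{1/2}$. On $[z^\circ,0]$ the map $P^3$ increases from $-7/4$ to $-7/256$, has no interior critical point, and lies below the diagonal except at $w$. So $P^{3a}(0)$ decreases to $w$ as $a\to\infty$. The fixed point $\alpha=\frac12-\sqrt2$ has preimages $\alpha_a\in(z^\circ,w)$ that increase to $w$, with $P^{3a}(\alpha_a)=\alpha$.

The inverse branch $\iota(z)=-\sqrt{z+7/4}$ fixes $\alpha$. It maps $[-1.4,0]$ into $(-1.4,-0.5)$, with $1/3<|\iota'|<9/10$.

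**Definition.** A *family* is a holomorphic function $G(t,z)=g_t(z)$ on $\mathbb D_8^2$ that is real for real arguments, is even in $z$, and satisfies $g_t(0)=t$ and $\|G-Q\|\le\eta$. Here $\|\cdot\|$ is the supremum norm and $\eta$ is a small constant fixed below.

For $Q$, the system $g_t^3(z)=z$, $(g_t^3)'(z)=1$ has invertible Jacobian at $(t^\circ,w)$. For small $\eta$, Newton's iteration with this fixed Jacobian is therefore a contraction near $(t^\circ,w)$ for every family. Its fixed point $(t_G,w_G)$ is real and is Lipschitz in $G$. Put
$$h_t(\zeta)=w_G-g_t^3(w_G-\zeta)=\zeta+v_t(\zeta),\qquad v_{t_G}(\zeta)=\zeta^2u(\zeta).$$

We fix constants in the following order.

**(i)** Choose $r>0$ so small that, for all small $\tau$ and $\eta$, the following hold on $|\zeta|\le4r$, $|t-t^\circ|\le\tau$:

- $u$ and $\partial_th_t$ are within 1% of positive constants;
- $|h_t'-1|\le1/100$, $|\zeta u|\le1/100$ and $|v_t|\le r/10$;
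- the *gate* $w_G+[-r,r]$ and its first two images stay away from $0$.

**(ii)** Fix $a$ such that $\xi=w-P^{3a}(0)\in(-r/2,0)$ and $y=w-\alpha_a\in(0,r/2)$. Let $B^-$ and $B^+$ be the discs with centres $\xi$ and $y$ and radii $|\xi|/2$ and $y/2$.

**(iii)** Let $\iota_t$ be the inverse branch of $g_t$ close to $\iota$. It maps a fixed convex complex neighbourhood of $[-1.4,0]$ into itself, with $1/3\le|\iota_t'|\le9/10$. Define
$$X_t(z)=w_G-g_t^{3a}(z),\qquad Y_t(z)=w_G-g_t^{-3a}(\iota_t^\ell(z)),$$
where $g_t^{-3a}$ is the branch taking points near $\alpha$ to points near $\alpha_a$. Fix small $r_1$, $\tau\le1/100$ and $\eta\ll\tau$ so that the following holds for all large $\ell$. On $|t-t^\circ|<\tau$, $|z|<r_1$, the maps $X_t$ and $Y_t$ are holomorphic, with values in the concentric half-size discs $\frac12B^-$ and $\frac12B^+$.

We may also assume that $|t_G-t^\circ|<\tau/4$, and that for real $t$ with $|t-t^\circ|<\tau$ the map $g_t$ is strictly convex on $I$ and maps $I$ into itself.

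In the rest of §2, the constants in $C$, $O(\cdot)$ and $\asymp$ are independent of $G$, $\ell$ and $m$.

### 2.2 Crossing the gate

Define
$$\rho_t(\zeta)=h_t'(\zeta)\Big/\int_0^1h_t'(\zeta+s\,v_t(\zeta))\,ds=\exp O(|v_t(\zeta)|).$$
The integral multiplied by $v_t(\zeta)$ equals $v_t(h_t(\zeta))$. So every real or complex orbit $\zeta_j=h_t^j(\zeta_0)$ in $\overline{\mathbb D}_r$ satisfies
$$(h_t^i)'(\zeta_0)\,v_t(\zeta_0)=v_t(\zeta_i)\prod_{j<i}\rho_t(\zeta_j).\tag{1}$$

**Lemma 4.** Let $t$ be real, $|t-t^\circ|<\tau$. Let $\zeta_0,\dots,\zeta_m$ be an $h_t$-orbit in $[-r,r]$ with $\zeta_0\le\xi/2$ and $\zeta_m\ge y/2$. Put $\langle j\rangle=1+\min(j,m-j)$. Then
$$t-t_G\asymp m^{-2},\quad|\zeta_j|\le C/\langle j\rangle,\quad(h_t^j)'(\zeta_0)\asymp\langle j\rangle^{-2},\quad(\partial_th_t^m)(\zeta_0)\asymp m^3 .$$

*Proof.* Put $\varepsilon=t-t_G$. If $\varepsilon\le0$, then $h_t(0)\le0$ and the orbit cannot cross $0$. So $\varepsilon>0$ and $v_t(\zeta)\asymp\varepsilon+\zeta^2$. On $[\zeta_j,\zeta_{j+1}]$ the function $v_t$ varies by at most 1%. Hence
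$$j-i\asymp\int_{\zeta_i}^{\zeta_j}\frac{d\zeta}{\varepsilon+\zeta^2}\qquad(i<j).$$
This gives $m\asymp\varepsilon^{-1/2}$ and $\langle j\rangle\asymp(\varepsilon+\zeta_j^2)^{-1/2}$, which proves the first two estimates.

Since $\sum_{j<m}v_t(\zeta_j)\le2r$, identity (1) gives the third. Finally,
$$(\partial_th_t^m)(\zeta_0)=\sum_{j=1}^m\partial_th_t(\zeta_{j-1})\frac{(h_t^m)'(\zeta_0)}{(h_t^j)'(\zeta_0)}\asymp\sum_{j=1}^m\langle j\rangle^2\asymp m^3.\qquad\square$$

Let $m\ge m_*$, a large constant. For $0\le t-t_G\le\tau/2$ put $\bar h_t=\min(h_t,r)$ and
$$\Theta(t)=\bar h_t^{\,m}(X_t(0))-Y_t(0).$$
By Lemma 4, $\Theta<0$ when $t-t_G\le m^{-2}/C$, and $\Theta>0$ when $t-t_G\ge Cm^{-2}$.

If $|\Theta(t)|<y/4$, the orbit does not reach $r$ and Lemma 4 applies to it. The $t$-derivatives of $X_t(0)$ and $Y_t(0)$ are bounded by Cauchy's estimate. Hence $\Theta'(t)\asymp m^3$ at such $t$, and in particular $\Theta'(t)\ge1$. It follows that $\Theta$ has a unique zero $t_*$, that $t_*-t_G\asymp m^{-2}$, and that
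$$\operatorname{sign}\Theta(t)=\operatorname{sign}(t-t_*),\qquad|\Theta(t)|\ge\min(y/4,|t-t_*|).\tag{2}$$

### 2.3 Rescaling the return map

Put $q=6a+3m+\ell$ and $x_i=g_{t_*}^i(0)$. Then $x_q=0$. Each $x_i$ with $0<i<q$ is of one of three kinds:

- it lies in the gate or in one of the gate's first two images;
- it lies in $(-1.4,-0.5)$;
- it is close to one of the points $P^j(0)$, $0<j\le3a$, or $P^j(\alpha_a)$, $0\le j\le3a$.

These last points are nonzero, because the $P$-orbit of $0$ converges to the 3-cycle. So $|x_i|\ge2r_0$ for $0<i<q$, with a constant $r_0\in(0,1)$.

Let $d_i=|(g_{t_*}^{i-1})'(x_1)|$ and $D=d_q$. By Lemma 4, $d_i\asymp\langle j\rangle^{-2}$ during the $j$-th turn through the gate. In the $3a$ steps before and after the gate, $d_i\asymp1$. Each of the last $\ell$ steps multiplies $d_i$ by a factor in $[10/9,3]$. Thus
$$(10/9)^\ell/C\le D\le C3^\ell,\qquad\sum d_i\le CD,\qquad\sum 1/d_i\le Cm^3.\tag{3}$$
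We take $\ell$ large enough that $D\ge1$.

For complex $t,z$, put $\sigma=|z|^2+m^3|t-t_*|$ and $e_i=|g_t^i(z)-x_i|$. Then $e_1\le C\sigma$. As long as $e_i\le1$, Taylor's formula and $|x_i|\ge2r_0$ give
$$\frac{e_{i+1}}{d_{i+1}}\le(1+Ce_i)\frac{e_i}{d_i}+\frac{C|t-t_*|}{d_{i+1}} .$$
If $e_1+\dots+e_i\le1$, this and (3) yield $e_j\le Cd_j\sigma$ for all $j\le i+1$. Then $e_1+\dots+e_{i+1}\le CD\sigma$, so the induction continues provided $D\sigma$ is small. Hence, for a small constant $\theta$,
$$e_i\le Cd_i\sigma\quad(1\le i\le q)\qquad\text{on }\Omega=\{(t,z):D\sigma<\theta\}.\tag{4}$$

Decrease $\theta$ if necessary. Then on $\Omega$ the points $\zeta_j=h_t^j(X_t(z))$, $0\le j\le m$, satisfy
$$|\zeta_j|\le\min(r,C/\langle j\rangle),\qquad\zeta_m=Y_t(g_t^q(z)).\tag{5}$$
The identity holds near $(t_*,0)$ by construction, and on all of $\Omega$ by analytic continuation.

Since $g_t$ is even, we can write $g_t^q(z)=p(U,V)$ with $U=Dm^3(t-t_*)$ and $V=Dz^2$. By (4), $p$ is holomorphic and uniformly bounded on $|U|+|V|<\theta$, and $p(0,0)=0$. The chain rule gives $|\partial_Vp(0,0)|=|g_{t_*}''(0)|/2\asymp1$.

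Differentiating the identity in (5) gives $\Theta'(t_*)=Y_{t_*}'(0)\,\partial_tg_t^q(0)|_{t=t_*}$. Since $|Y_{t_*}'(0)|\asymp1/D$, we also have $|\partial_Up(0,0)|\asymp1$. Put
$$\Lambda=\tfrac12(g_{t_*}^q)''(0)=D\,\partial_Vp(0,0),\qquad\text{so that }|\Lambda|\asymp D.$$

For large $D$ and $s\in\mathbb D_8$, the map
$$U\mapsto U-\frac{p(U,0)-s/\Lambda}{\partial_Up(0,0)}\tag{6}$$
is a $\frac12$-contraction of a fixed small disc about $0$ into the concentric disc of $3/4$ the radius. Its fixed point $U(s)$ is holomorphic in $s$ and satisfies $\Lambda p(U(s),0)=s$ and $|U(s)|+|U'(s)|\le C/D$. On $\mathbb D_8^2$ define
$$T(s)=t_*+\frac{U(s)}{Dm^3},\qquad F_i(s,z)=g_{T(s)}^i(z/\Lambda),\qquad\hat G=\Lambda F_q .$$
Then
$$\hat G(s,z)=\Lambda\,p\big(U(s),Dz^2/\Lambda^2\big)=s+z^2+O(1/D).$$
Here $\sigma=O(D^{-2})$, so (4) also gives $|F_i-x_i|\le C/D$ for $0\le i<q$.

Fix a large integer $\ell_0$, and then a much larger integer $\ell_1$. A *symbol* is a pair $(m,b)$ with $m\ge m_*$ and $b\in\{0,1\}$. For this symbol we perform the construction with $\ell=\ell_b$. The preceding estimates, (3) and Cauchy's estimate prove the following.

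**Proposition 5.** For every family $G$ and every symbol $(m,b)$:

- **(a)** $\hat G$ is a family.
- **(b)** $T$ is injective and $|T'|\le1$. For real $s$, we have $0<T(s)-t_G\le Cm^{-2}$ and $|T(s)-t^\circ|<\tau$.
- **(c)** On $I\times I$, each $F_i$ with $0\le i<q$ is $\frac14$-Lipschitz in each variable. If $0<i<q$, then $|F_i|\ge r_0$ there.
- **(d)** $4/r_0\le|\Lambda|\le\Lambda_{\max}$, an absolute constant. Every value of $|\Lambda|$ arising with $b=1$ is at least four times every value arising with $b=0$.

From now on, constants may depend on $\ell_0$ and $\ell_1$. They never depend on $G$ or $m$.

## 3. Long delays give almost the same renormalization

The next lemma will be applied about $n$ times in succession, so its first bound must be linear in $\|G-\tilde G\|$.

**Lemma 6.** There is $\gamma\in(0,\frac12)$ with the following property. Apply the construction to $G$ with symbol $(m,b)$, and to $\tilde G$ with symbol $(\tilde m,b)$, where $m,\tilde m\ge M$. Put $\Delta=\|G-\tilde G\|+M^{-\gamma}$. Then:

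1. $|\Lambda-\tilde\Lambda|\le C\Delta$, and the two renormalized families differ by at most $C\Delta$ in norm.
2. Each $F_i$, $0\le i<q$, is within $C\Delta^\gamma$ on $I\times I$ of some $\tilde F_{i'}$, $0\le i'<\tilde q$, and conversely.

*Proof.* All the quantities compared are bounded, so we may assume that $\Delta$ is small. Write $h,v,\rho$ for $h_t,v_t,\rho_t$ at $t=t_G$.

*Step 1: the parabolic map.* We have
$$-\frac1{h(\zeta)}=-\frac1\zeta+\frac{u(\zeta)}{1+\zeta u(\zeta)},$$
and the real part of the last term is bounded below by a positive constant. Moreover $\operatorname{Re}(-1/\zeta)>1/r$ on $B^-$, and $\operatorname{Re}(1/\zeta)>1/r$ on $B^+$. So $h^j$ on $B^-$ and $h^{-j}$ on $B^+$ have modulus at most $\min(r,C/(j+1))$. Define
$$E^-(\zeta)=\frac{v(\zeta)}{\prod_{j\ge0}\rho(h^j\zeta)}\ \text{ on }B^-,\qquad E^+(\zeta)=v(\zeta)\prod_{j\ge1}\rho(h^{-j}\zeta)\ \text{ on }B^+ .$$
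The products converge, their tails after $K$ factors are $1+O(1/K)$, and $|E^\pm|\asymp1$.

These estimates persist under small complex perturbations of $u$. By the maximum principle, $|u-\tilde u|\le C\Delta$ on $\mathbb D_{4r}$. Replace $u$ by $u+\lambda(\tilde u-u)$, with complex $|\lambda|<1/(C'\Delta)$ and $C'$ large. The resulting functions $E^\pm$ are holomorphic in $\lambda$ and uniformly bounded. Schwarz's lemma gives
$$|E^\pm-\tilde E^\pm|\le C\Delta\quad\text{on }B^\pm .$$

*Step 2: comparing orbits.* On the disc of radius $\min(r,C/(j+1))$, the maps $h^{\pm1}$ have Lipschitz constant $1+O(1/(j+1))$. Multiplying these constants gives the following fact, with a constant exponent $\beta$.

(∗) Consider two sequences indexed by $0\le j\le K$, whose $j$-th terms lie in that disc. Suppose they start within $\chi$ of each other, and both follow $h$, or both follow $h^{-1}$, with error at most $\chi$ per step. Then they stay within $CK^\beta\chi$ of each other.

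Let $\zeta_j$ be an orbit as in (5), and let $K\le m/2$. We have $|h_t-h|\le Cm^{-2}$ and $|v_t(\zeta_j)|\le C\langle j\rangle^{-2}$. Apply (1) with $i=m$. By (∗), the first $K$ factors may be replaced by the $\rho(h^j\zeta_0)$, and the last $K$ by the $\rho(h^{-j}\zeta_m)$, each with error $O(K^\beta m^{-2})$. The middle factors have product $1+O(1/K)$. Take $\gamma=1/(\beta+3)$ and $K=\lfloor m^\gamma\rfloor$. We obtain
$$(h_t^m)'(\zeta_0)=\frac{E^+(\zeta_m)}{E^-(\zeta_0)}+O(m^{-\gamma}).\tag{7}$$

*Step 3: proof of 1.* Fix $s\in\mathbb D_8$, and put $t=T(s)$ and $\tilde t=\tilde T(s)$. These lie within $CM^{-2}$ of $t_G$ and $t_{\tilde G}$ respectively, so $|t-\tilde t|\le C\Delta$. The maps $X_t$ and $Y_t$ are compositions of bounded length. On $|z|\le r_1/2$, they and their first two derivatives therefore differ from those of $\tilde X_{\tilde t}$ and $\tilde Y_{\tilde t}$ by $O(\Delta)$.

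First take $s=0$, so that $t=t_*$. Differentiate the identity in (5) twice at $z=0$ and use (7):
$$\Lambda=\frac{X_t''(0)\,E^+(Y_t(0))}{2\,Y_t'(0)\,E^-(X_t(0))}+O(M^{-\gamma}).$$
The denominator has modulus $\asymp1$. Hence $|\Lambda-\tilde\Lambda|\le C\Delta$.

For general $s$, let $W(z)=h_t^m(X_t(z/\Lambda))$ on $\mathbb D_8$. By (5) and (7), $W$ takes values in $\frac12B^+$ and satisfies
$$W(0)=Y_t(s/\Lambda),\qquad W'(z)=\frac{X_t'(z/\Lambda)}{\Lambda\,E^-(X_t(z/\Lambda))}\,E^+(W(z))+O(M^{-\gamma}).$$
The function $E^+$ is Lipschitz on $\frac12B^+$. The initial value and the coefficients in the corresponding equation for $\tilde W$ differ from these by $O(\Delta)$. Gronwall's inequality along radii gives $|W-\tilde W|\le C\Delta$. Since $\hat G(s,z)=\Lambda\,g_t^{3a+\ell}(w_G-W(z))$, part 1 follows.

*Step 4: proof of 2.* Let $\zeta_j$ and $\tilde\zeta_j$ be the gate orbits of $z/\Lambda$ and $z/\tilde\Lambda$. By Step 3, their first points differ by $O(\Delta)$, and so do their last points. Both follow $h$ with error $O(\Delta)$ per step.

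Take $K=\lfloor\Delta^{-\gamma}\rfloor\le M/2$. By (∗), for $j\le K$,
$$|\zeta_j-\tilde\zeta_j|+|\zeta_{m-j}-\tilde\zeta_{\tilde m-j}|\le CK^\beta\Delta\le C\Delta^\gamma .$$
By (5), every other $\zeta_j$ is within $C/K$ of $\tilde\zeta_K$. Every $F_i$ is obtained from $z/\Lambda$, or from some $w_G-\zeta_j$, by a bounded number of iterates of $g_t$. This proves part 2; the converse statement is symmetric. $\square$

## 4. The parameters and their attractors

Let $\omega=((m_j,b_j))_{j\ge1}$ be a finite or infinite sequence of symbols. Put $G_0=Q$. Applying the construction to $G_{j-1}$ with the $j$-th symbol defines $G_j$, $T_j$, $\Lambda_j$, $q_j$ and the maps $F_{j,i}$.

Choose $t_j\in I$ with $t_{j-1}=T_j(t_j)$, as follows.

- If $\omega$ has finite length $k$, start from $t_k=t_{G_k}$.
- If $\omega$ is infinite, such a sequence exists by compactness, since $T_j(I)\subset I$. Fix one.

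Put $c=c(\omega)=t_0$. For infinite $\omega$, Proposition 5(b) gives $c\in(-1.75,-1.74)$. Write
$$g_{[j]}=G_j(t_j,\cdot),\quad I_j=[t_j,g_{[j]}(t_j)],\quad p_j=q_1\cdots q_j,\quad\lambda_j=(\Lambda_1\cdots\Lambda_j)^{-1}.$$
All $t_j$ are within $\tau$ of $-7/4$, so $g_{[j]}(I_j)=I_j\supset[-1,1]$. By construction, $P_c^{p_j}(\lambda_jz)=\lambda_jg_{[j]}(z)$.

The maps $\varphi_{j,i}=F_{j,i}(t_j,\cdot)$, $0\le i<q_j$, are $\frac14$-contractions of $I$ into $I_{j-1}$. They satisfy
$$\varphi_{1,i_1}\circ\dots\circ\varphi_{j,i_j}(z)=P_c^\nu(\lambda_jz),\qquad\nu=\sum_{l\le j}i_lp_{l-1}.\tag{8}$$
The *level-$j$ intervals* are the $P_c^\nu(\lambda_jI_j)$ with $0\le\nu<p_j$. They have length at most $4^{1-j}$. Their union $\mathcal C_j$ is forward invariant and contains $0$, and $\mathcal C_j\subset\mathcal C_{j-1}$.

Suppose $\nu>0$, and let $l$ be the first index with $i_l\ne0$. By Proposition 5(c), the point (8) has modulus at least $r_0|\lambda_{l-1}|$. Hence
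$$|x|\ge r_0|\lambda_{j-1}|\ge4|\lambda_j|\qquad\text{for }x\in P_c^\nu(\lambda_jI_j),\ 0<\nu<p_j.\tag{9}$$
So these intervals miss the central interval $\lambda_jI_j$. It follows that all level-$j$ intervals are pairwise disjoint: if those with indices $\nu<\nu'$ met, applying $P_c^{p_j-\nu'}$ would contradict (9).

Thus, for infinite $\omega$, the map $P_c$ is infinitely renormalizable. The critical orbit visits each level-$j$ interval infinitely often, so $\mathcal A_c=\bigcap_j\mathcal C_j$. This set contains the critical orbit. In particular it contains
$$z_k(\omega):=\lambda_kt_k=P_c^{p_k}(0).$$

Fix an integer $\kappa$ with $2^\kappa\ge4\Lambda_{\max}$.

**Lemma 7 (each bit is visible).** Let $\omega^0$ and $\omega^1$ be infinite sequences with the same first $k-1$ symbols, whose $k$-th bits are $0$ and $1$ respectively. Let $n\ge\kappa k$, and let $x$ be a pixel with $|x-z_k(\omega^0)|\le2^{-n}$. At resolution $n$, every picture of $\mathcal A_{c(\omega^0)}$ has value $1$ at $x$, and every picture of $\mathcal A_{c(\omega^1)}$ has value $0$ at $x$.

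*Proof.* The first assertion holds because $z_k(\omega^0)\in\mathcal A_{c(\omega^0)}$.

The two sequences have the same $\lambda_{k-1}$. Put $\mu=|\lambda_k(\omega^0)|$. By Proposition 5(d), $|\lambda_k(\omega^1)|\le\mu/4$ and $r_0|\lambda_{k-1}|\ge4\mu$. By (9), $\mathcal A_{c(\omega^1)}$ has no point with modulus in $(\mu/2,4\mu)$. But $1.7\mu\le|z_k(\omega^0)|\le1.8\mu$. Hence
$$\operatorname{dist}(z_k(\omega^0),\mathcal A_{c(\omega^1)})\ge\mu\ge\Lambda_{\max}^{-k}\ge4\cdot2^{-n}.\qquad\square$$

**Lemma 8 (truncation).** Let $\omega$ be infinite, with $m_j$ nondecreasing. Let $k\ge0$ and $m_*\le M\le m_{k+1}$. Let $\tilde\omega$ be the finite sequence $((\min(m_j,M),b_j))_{j\le k}$, and mark its data with tildes. With $\epsilon=C^{k+1}M^{-\gamma^2}$,
$$|c-\tilde c|\le\epsilon,\qquad|z_k-\tilde z_k|\le\epsilon,\qquad d_H(\mathcal A_c,\tilde{\mathcal C}_k)\le\epsilon+2\cdot4^{1-k},$$
where $d_H$ is the Hausdorff distance.

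*Proof.* Let $j_0\le k+1$ be the first index with $m_{j_0}\ge M$. For $j<j_0$, the objects $G_j,T_j,\Lambda_j,F_{j,i}$ are the same for both sequences. For $j_0\le j\le k$, Lemma 6 and induction give
$$\|G_j-\tilde G_j\|+|\Lambda_j-\tilde\Lambda_j|\le C^jM^{-\gamma}.$$

For $j_0-1\le j\le k$, the numbers $t_j$ and $\tilde t_j$ lie within $CM^{-2}$ of $t_{G_j}$ and $t_{\tilde G_j}$ respectively. So $|t_j-\tilde t_j|\le C^{k+1}M^{-\gamma}$. This bound extends to smaller $j$ because $|T_j'|\le1$. Since $|\Lambda_j|,|\tilde\Lambda_j|\ge4$, the first two claims follow.

By Lemma 6(2) and Proposition 5(c), each $\varphi_{j,i}$ with $j\le k$ is within $C^{k+1}M^{-\gamma^2}$ of some $\tilde\varphi_{j,i'}$, and conversely. These maps are $\frac14$-contractions. So the set
$$Z=\{\varphi_{1,i_1}\circ\dots\circ\varphi_{k,i_k}(0)\}$$
and its counterpart $\tilde Z$ are within $4/3$ of that bound in the Hausdorff distance. Finally, both $d_H(Z,\mathcal A_c)$ and $d_H(\tilde Z,\tilde{\mathcal C}_k)$ are at most $4^{1-k}$. $\square$

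## 5. Computing with finite sequences

Let $N$ be a working precision. All arithmetic uses $O(N)$ binary digits. We represent functions by polynomials of degree less than $N$ in each variable, after scaling the variables to the unit disc.

We use the following standard interpolation fact. Suppose a function is holomorphic and bounded by a constant on $\mathbb D_{2R}$, and its values at $N$ equally spaced points of $|z|=R$ are known with error $e\ge2^{-N}$. Then the discrete Fourier transform of these values gives a polynomial with error $O(Ne)$ on $\overline{\mathbb D}_R$. Indeed, truncation and aliasing of the Taylor series cost $O(2^{-N})$, and the errors in the values change each scaled coefficient by at most $e$. In two variables the error is $O(N^2e)$.

**Lemma 9.** There is a constant $C$ with the following property. Suppose we are given a symbol $(m,b)$ and a polynomial within $e\ge2^{-N}$ of a family $G$ on $\overline{\mathbb D}_4^2$. Suppose that
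$$e':=N^{C\log m}e\le2^{-N/2}.$$
Then in time $N^{O(1)}$, and with error at most $e'$, we can compute:

- the number $\Lambda$;
- $T(s)$ and $F_i(s,z)$, for any given $s,z\in\overline{\mathbb D}_4$ and $0\le i\le q$;
- a polynomial approximating $\hat G$ on $\overline{\mathbb D}_4^2$.

*Proof.* The hypothesis forces $\log m=O(N)$. For large $C$ it also makes $e'$ much smaller than $m^{-4}$. So errors of this size do not take us out of the domains used below.

*(a) The parabolic point.* The contracting Newton iteration of §2.1 gives $t_G$ and $w_G$ with error $O(e)$ in $O(N)$ steps.

*(b) Doubling.* Fix $t$ with $|t-t_G|=O(m^{-2})$. Then $|v_t|\le C_1R^2$ on $\mathbb D_R$ whenever $1/m\le R\le r$. Fix a dyadic constant $R_0\le\min(r/3,1/(36C_1))$, and put $R_j=2^{-j}R_0$. We use only those $j$ with $R_j\ge1/m$.

Within $\mathbb D_{3R_j}$, a run of $2^j$ steps moves a point by at most $2^j\cdot9C_1R_j^2\le R_j/4$. So $H_j=h_t^{2^j}$ is holomorphic on $\mathbb D_{2R_j}$, and $|H_j-\mathrm{id}|\le R_j/4$ there. In particular, $H_j$ is 2-Lipschitz on $\overline{\mathbb D}_{R_j}$ and maps $\overline{\mathbb D}_{R_{j+1}}$ into $\overline{\mathbb D}_{3R_j/4}$.

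Starting from $H_0=h_t$, we obtain a polynomial for $H_{j+1}=H_j\circ H_j$ on $\overline{\mathbb D}_{R_{j+1}}$ by interpolation. There are $O(\log m)$ such steps, and each multiplies the error by $O(N)$.

*(c) Long iterates.* To follow an orbit in the gate for a prescribed number of steps, proceed greedily. At the current computed point $\zeta$, apply $H_j$ for the largest available $j$ such that $2|\zeta|\le R_j$ and $2^j$ does not exceed the number of remaining steps. If there is no such $j$, apply $h_t$ once.

Suppose the orbit satisfies $|\zeta_i|\le C/(1+\min(i,m'-i))$ for $0\le i\le m'$, where $m'\asymp m$. A jump starting at time $i$ either covers at least half of the remaining steps, or has length at least a constant times $1+\min(i,m'-i)$. So there are $O(\log m)$ jumps. Each is 2-Lipschitz, so the total error is $N^{O(\log m)}e$.

By (5), this evaluates $g_t^i(z)$ for $(t,z)\in\Omega$ and $i\le q$; only $O(1)$ steps lie outside the passage through the gate. By Lemma 4, it also evaluates $\Theta(t)$ for real $t$ with $t-t_G\asymp m^{-2}$. In that case we stop with the value $r$ if the orbit reaches $r$. This can happen only during a single step, since the jumps $H_j$ stay inside $\mathbb D_{r/3}$.

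*(d) The rescaling.* Find $t_*$ by $N$ steps of bisection in $[t_G+m^{-2}/C,\ t_G+Cm^{-2}]$. Stop early if the sign of $\Theta$ cannot be resolved. By (2), the error in $t_*$ is at most a constant times the error in $\Theta$.

Next interpolate $g_t^q(z)$ on a bidisc about $(t_*,0)$ with radii $\asymp m^{-3}$ and $\asymp1$. Its Taylor coefficients give $\Lambda$ and $B=\partial_tg_t^q(0)|_{t=t_*}$, where $|\Lambda|\asymp1$ and $|B|\asymp m^3$.

In the variable $t$, the contraction (6) is $t\mapsto t-(g_t^q(0)-s/\Lambda)/B$. Iterating it $N$ times gives $T(s)$. Then (c) gives $F_i(s,z)$, and interpolation gives a polynomial for $\hat G=\Lambda F_q$.

There are boundedly many phases, and each multiplies the error by at most $N^{O(\log m)}$. $\square$

**Proposition 10.** Given a finite sequence $\omega$ of length $k$, an integer $n$ and a pixel $x$, one can compute $c(\omega)$, $z_k(\omega)$ and $\operatorname{dist}(x,\mathcal C_k)$ to within $2^{-n-3}$. The time is polynomial in $n+L$, where $L=\sum_{j\le k}\lceil\log_2m_j\rceil$.

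*Proof.* Take $N=C'(n+L)^2$ with $C'$ large. Apply Lemma 9 successively, starting with $Q$ and $e=2^{-N}$. All errors stay below $N^{CL}2^{-N}\le2^{-N/2}$.

Compute $t_k=t_{G_k}$ as in (a), and then $t_{j-1}=T_j(t_j)$ for $j=k,\dots,1$. This gives $c$ and $z_k$. We can now evaluate any composition (8) in polynomial time. By the Lipschitz bounds in Proposition 5, its error is $O((k+1)2^{-N/2})$.

For $\nu=0$ the map (8) is linear. For $\nu>0$ it is even and, by (9), monotone on each side of $0$ in $I_j$. In that case the endpoints of the corresponding level-$j$ interval are the images of $0$ and $t_j$. So in both cases we can compute the endpoints from the address $(i_1,\dots,i_j)$. All these endpoints lie on the critical orbit, hence in $\mathcal C_k$.

We now descend through the levels. If $x$ is ever too close to an endpoint to be compared with it, we output $0$, which is accurate enough. If $x\notin I_0$, we output its distance to the nearer endpoint of $I_0$.

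Suppose $x$ lies in a level-$j$ interval $J=\Phi(I_j)$, where $j<k$ and $\Phi$ is the map (8). The *children* of $J$ are the $q_{j+1}$ disjoint level-$(j+1)$ intervals inside it. The $i$-th child contains $\Phi(g_{[j]}^i(0))$.

Apart from $O(1)$ indices, the points $g_{[j]}^i(0)$ form three monotone lists, one for each residue of $i$ modulo $3$. These are the orbit through the gate and its two images. Each list lies on one side of $0$. So, apart from $O(1)$ exceptions, the children form three ordered lists. Binary search in these lists, together with inspection of the exceptions, finds either a child containing $x$ or the distance from $x$ to the union of the children.

In the first case we descend to that child. In the second case we output that distance, which equals $\operatorname{dist}(x,\mathcal C_k)$. Indeed, the endpoints of $J$ belong to $\mathcal C_{j+1}$, so a point of $\mathcal C_{j+1}$ nearest to $x$ is an endpoint of a child. That endpoint lies in $\mathcal C_k\subset\mathcal C_{j+1}$.

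If we reach level $k$, we output $0$. The whole search uses $O(L+1)$ endpoint evaluations. $\square$

## 6. Proofs of the theorems

### Proof of Theorem 2

Fix a machine that prints $b_1,b_2,\dots$ in order, and let $s_k$ be the time at which it prints $b_k$. Put
$$m_k=m_*2^{k^2+s_k},\qquad\omega=((m_k,b_k))_{k\ge1},\qquad c=c(\omega).$$
Finitely many $n$ can be handled by a table, so let $n$ be large. Put $M=2^{n^2}$. For all $k\le n$, the number $\epsilon$ in Lemma 8 is at most $C^{n+1}2^{-\gamma^2n^2}\le2^{-n-4}$.

Run the machine for $n^2$ steps. If $b_k$ has been printed, we know both $b_k$ and $m_k$. If it has not, then $m_k>M$. So in polynomial time we know $\min(m_k,M)$ for all $k\le n+1$.

*Task 1.* Let $k$ be the least index with $m_{k+1}\ge M$. Then $k<n$, and the first $k$ symbols are known. Apply Lemma 8 and Proposition 10 to them.

*Task 2.* We have $m_{n+1}\ge M$. Given $b_1,\dots,b_n$, we know the truncation $\tilde\omega$ of length $n$. Lemma 8 gives
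$$d_H(\mathcal A_c,\tilde{\mathcal C}_n)\le2^{-n-4}+2\cdot4^{1-n}\le2^{-n-3}.$$
Proposition 10 computes $\operatorname{dist}(x,\tilde{\mathcal C}_n)$ to within $2^{-n-3}$.

*Task 3.* Suppose that $k\le n/\kappa$, that $b_1,\dots,b_{k-1}$ are known, and that $b_k$ has not been printed. Then $m_{k+1}\ge m_k>M$. Let $\omega^0$ be $\omega$ with $b_k$ replaced by $0$. We know its truncation of length $k$. So Lemma 8 and Proposition 10 give $z_k(\omega^0)$ to within $2^{-n-2}$.

Query the pixel nearest to this approximation. It lies within $2^{-n}$ of $z_k(\omega^0)$. By Lemma 7, the answer is $1$ if $b_k=0$, and $0$ if $b_k=1$. Thus each bit costs polynomial time and at most one query. $\square$

### Proof of Theorem 3, and of Theorem 1 for computable $f$

Let $S$ be nondecreasing and computable. We define $b$ by Rabin's diagonalization.

At stage $k$, run the first $k$ Turing machines on input $1^k$ for $S(k)$ steps. If some uncancelled machine halts, take the first such machine, choose $b_k$ different from its output, and cancel it. Otherwise put $b_k=0$.

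A machine computing $k\mapsto b_k$ is never cancelled, and each machine before it is cancelled at most once. So it takes more than $S(k)$ steps for all large $k$. If $S$ is time-constructible, the construction computes $b_1,\dots,b_n$ in time $(nS(n))^{O(1)}$.

Let $c$ be given by Theorem 2. Task 2 gives the upper bound in Theorem 3: compare the computed distance with $\frac32\cdot2^{-n}$.

Now let $\mathfrak M$ draw $\mathcal A_c$. By Task 1 we can simulate an oracle for $c$ with polynomial overhead. Consider the following machine for $b$. On input $1^k$, it runs Task 3 in parallel for the $\kappa$ values of $n$ with $\lfloor n/\kappa\rfloor=k$. It answers pixel queries using $\mathfrak M$, and stops when the first run finishes.

For each of these $n$, if $n$ is large, its running time is at most $(n\operatorname{time}_{\mathfrak M}(n))^C$, with $C$ an absolute integer. Therefore
$$S(\lfloor n/\kappa\rfloor)<(n\operatorname{time}_{\mathfrak M}(n))^C\qquad\text{for all large }n.$$
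This proves Theorem 3. For computable $f$, the choice $S(k)=\max_{n<\kappa(k+1)}(nf(n))^C$ proves Theorem 1 with a polynomial-time computable $c$. $\square$

### Proof of Theorem 1 for arbitrary $f$

Enumerate the oracle machines, and run each with the oracle $j\mapsto2^{-j}\lfloor2^jc\rfloor$. We choose the symbols inductively. Suppose the first $k-1$ have been chosen, and put
$$N_k=\max\{f(n):\kappa k\le n<\kappa(k+1)\}.$$

For every infinite continuation we have $c=T_1\circ\dots\circ T_{k-1}(t_{k-1})$. This composition is already determined, and it is continuous and strictly monotone on $I$. By Proposition 5(b),
$$0<t_{k-1}-t_{G_{k-1}}\le Cm_k^{-2}.$$
So $c$ lies in a one-sided punctured neighbourhood of a point that is already determined, and this neighbourhood shrinks as $m_k$ grows. Choose $m_k$ so large that it contains no point of $2^{-N_k}\mathbb Z$. The first $N_k$ oracle answers are now fixed, whatever $b_k$ and the later symbols are.

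Call a machine *fast at stage $k$* if, for some $n$ with $\kappa k\le n<\kappa(k+1)$, it halts within $f(n)$ steps on every pixel at resolution $n$. This property, and the resulting outputs, depend only on the oracle answers just fixed.

If no uncancelled machine among the first $k$ is fast, put $b_k=0$. Otherwise take the first such machine and a witnessing $n$. By Lemma 7, its outputs cannot be a picture both for a continuation with $b_k=0$ and for a continuation with $b_k=1$. Choose $b_k$ so that the outputs are wrong for every continuation, and cancel the machine.

Let $c$ be the parameter of the resulting sequence. A machine $\mathfrak M$ that draws $\mathcal A_c$ is never cancelled, and each machine before it is cancelled at most once. So $\mathfrak M$ is fast at only finitely many stages. Hence $\operatorname{time}_{\mathfrak M}(n)>f(n)$ for all large $n$. $\square$
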